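\documentclass[10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sun}[3]{\mathcal{S}^{(#1)}_{#2}(#3)}

\title{Tur\'an numbers of sunflowers by sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{sunflower} is a family of sets any two of which have the same intersection, called the kernel. Duke and Erd\H{o}s asked how many edges an $r$-uniform hypergraph on $n$ vertices can have if no $k$ of them form a sunflower with a kernel of size $t$. For fixed $r$, Brada\v{c}, Buci\'c and Sudakov found the order of magnitude of the answer as a function of both $n$ and $k$.

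We give a short, self-contained proof of their theorem. Keeping each vertex with probability of order $1/k$ removes the parameter $k$ from the problem and gives the upper bound for all kernel sizes at once. The lower bound comes from the opposite operation, blowing up each vertex by a factor of order $k$. The same two steps reduce the problem for any set of forbidden kernel sizes to the case of two petals.
\end{abstract}

\section{Tur\'an numbers of sunflowers}

Distinct sets $A_1,\ldots,A_k$ form a \emph{sunflower} with \emph{kernel} $T$ if they all contain $T$ and their \emph{petals} $A_i\setminus T$ are pairwise disjoint. Erd\H{o}s and Rado \cite{ER} proved that any family of more than $r!(k-1)^r$ sets of size $r$ contains a sunflower with $k$ petals. Their theorem gives no control over the size of the kernel, and in 1977 Duke and Erd\H{o}s \cite{DE} asked what happens when this size is prescribed. Write $\Sun{r}{t}{k}$ for the $r$-uniform sunflower with $k$ petals whose kernel has size $t$. The problem is to estimate the Tur\'an number $\ex(n,\Sun{r}{t}{k})$, the largest number of edges in an $n$-vertex $r$-graph with no copy of $\Sun{r}{t}{k}$.

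For $k=2$ this is the Erd\H{o}s--S\'os problem of forbidding a single intersection size. Frankl and F\"uredi \cite{FF} showed that for fixed $r$ and $k$ the answer has order $n^{\max\{t,r-t-1\}}$. Their proof rests on F\"uredi's delta-system lemma \cite{Fur}; see \cite{Kup} for a survey of this method and \cite{KN1,KN2} for recent sharper results in restricted ranges of the parameters. When $k$ may grow with $n$, the order of magnitude was found for $r=3$ by Duke and Erd\H{o}s \cite{DE} and by Frankl \cite{Fra}, and for $r=4$ by Buci\'c, Dragani\'c, Sudakov and Tran \cite{BDST}. Brada\v{c}, Buci\'c and Sudakov \cite{BBS} then settled every uniformity.\footnote{The conditions $n\ge r$ and $k\le n$ are implicit in \cite{BBS}. If either fails, the sunflower has more than $n$ vertices and its Tur\'an number is $\binom nr$.}

\begin{thm}[Brada\v{c}, Buci\'c and Sudakov]\label{thm:main}
Let $n\ge r>t\ge 0$ and $2\le k\le n$. Then
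\[
\ex(n,\Sun{r}{t}{k})\approx_r
\begin{cases}
n^{r-t-1}k^{t+1} & \text{if } t\le \frac{r-1}{2},\\
n^{t}k^{r-t} & \text{if } t>\frac{r-1}{2}.
\end{cases}
\]
\end{thm}

The proof in \cite{BBS} first treats the balanced case $r=2t+1$. It sorts the edges into types, enumerates the edges of each type, and uses a theorem of Frankl and Katona \cite{FK} to show that the enumeration succeeds. The other cases follow by an induction on $r$, which for small $t$ needs several rounds of deleting edges that contain kernels of large sunflowers. For large $t$ the lower bound is a random construction in many stages. A second route to the upper bound is due to Janzer, Jin, Sudakov and Wu \cite{JJSW}. Using a random colouring and a packing of colour sets, they keep an $\Omega(k^{t-r})$ fraction of the edges so that no two meet in exactly $t$ vertices, and then apply the Frankl--F\"uredi theorem. This gives the right bound for $t\ge\frac{r-1}{2}$, and leaves smaller $t$ to the induction of \cite{BBS}.

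Here we prove Theorem~\ref{thm:main} from first principles, without edge types, colourings, the delta-system lemma or a reduction to the balanced case. The starting point is that both expressions in the theorem are equal to
\[
k^r\cdot (n/k)^m,\qquad\text{where } m=\max\{t,\,r-t-1\}.
\]
This suggests that $k$ is only a scale, and that the real problem has about $n/k$ vertices and does not involve $k$. That problem turns out to concern the following hypergraphs.

\begin{defn*}
A hypergraph is \emph{$t$-avoiding} if no non-empty collection of its edges has an intersection of size exactly $t$.
\end{defn*}

We show that if one samples the vertices of an $\Sun{r}{t}{k}$-free hypergraph at a suitable rate of order $1/k$, then on average at least half of the surviving edges form a $t$-avoiding hypergraph. A $t$-avoiding $r$-graph on $N$ vertices has at most $\binom Nm$ edges, and the upper bound follows. For the lower bound we blow up the two standard examples for $k=2$.

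Several ingredients come from earlier work. The sampling step is an instance of the Clarkson--Shor technique \cite{CS} from discrete geometry. It uses the same covers as \cite{BBS}, which go back to \cite{ER}, and our clean edges are an analogue of the good sets in \cite[Section 2]{JJSW}, the closest predecessor of this step. The difference is that sampling shrinks the vertex set along with the edge set, and this yields the right power of $k$ for every $t$. The bound for $t$-avoiding hypergraphs is in substance the argument by which Frankl and F\"uredi \cite{FF} apply the Frankl--Katona theorem; its balanced case also appears in \cite{BBS}. We prove both results in full. Our contribution is the rescaling, in both directions, which makes the rest of the earlier proofs unnecessary.

\textbf{Notation.} Throughout, $r>t\ge0$, $k\ge2$ and $m=\max\{t,r-t-1\}$. An $r$-graph is an $r$-uniform hypergraph, and $|H|$ is the number of edges of $H$. The constants hidden in $O$, $\Omega$ and $\approx_r$ depend only on $r$, and $\approx_r$ means equality up to such a constant factor.

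\section{Upper bounds}

This section establishes the following explicit form of the upper bound in Theorem~\ref{thm:main}.

\begin{thm}\label{thm:upper}
\[
\ex(n,\Sun{r}{t}{k})\le 2\,(2^{r+1}rk)^{r-m}\binom nm .
\]
\end{thm}

The first subsection passes from a sunflower-free hypergraph to a $t$-avoiding one. The second bounds the size of the latter.

\subsection{Reduction to \texorpdfstring{$t$}{t}-avoiding hypergraphs}

The idea is as follows. In a hypergraph with no $\Sun{r}{t}{k}$, the edges through a $t$-set $T$ all meet some set of $O(k)$ vertices outside $T$. If we sample at a rate well below $1/k$, a surviving edge through $T$ will usually contain all the surviving vertices of this set. Edges with this property share a vertex outside $T$, so their intersection cannot be $T$.

\begin{lem}\label{lem:sample}
Let $H$ be an $r$-graph with no $\Sun{r}{t}{k}$, and let $U$ contain each vertex of $H$ independently with probability $p=1/(2^{r+1}rk)$. Then for each outcome $U$ one can choose a $t$-avoiding subhypergraph $H_U$ of $H$ with vertex set $U$, in such a way that $\E|H_U|\ge p^r|H|/2$.
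\end{lem}

\begin{proof}
For each set $T$ of $t$ vertices, fix a maximal (possibly empty) collection of edges that contain $T$ and are pairwise disjoint outside $T$. Let $\Phi(T)$ be their union with $T$ removed. The collection has fewer than $k$ edges, so $|\Phi(T)|\le rk$. By maximality, every edge containing $T$ meets $\Phi(T)$.

Call an edge $e$ \emph{clean} if $e\subseteq U$ and $\Phi(T)\cap U\subseteq e$ for every $t$-set $T\subseteq e$. Let $H_U$ consist of the clean edges. An edge is clean exactly when its $r$ vertices lie in $U$ and a fixed set of at most $2^r rk=1/(2p)$ other vertices misses $U$. By independence and a union bound, this has probability at least $p^r/2$.

Suppose that clean edges $e_1,\ldots,e_j$ have an intersection $T$ of size $t$, and pick $v\in e_1\cap\Phi(T)$. Then $v\in\Phi(T)\cap U$, so $v$ lies in every $e_i$, since these edges are clean. Hence $v\in T$, which is impossible because $\Phi(T)$ is disjoint from $T$.
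\end{proof}

\subsection{The size of \texorpdfstring{$t$}{t}-avoiding hypergraphs}

We need the theorem of Frankl and Katona \cite{FK}, which we state for bipartite graphs. The inductive step below is the one in the proof presented in \cite{BBS}. In place of Hall's theorem we use a weighted count, familiar from proofs of the de Bruijn--Erd\H{o}s theorem on points and lines. We write $\Gamma(v)$ for the neighbourhood of a vertex $v$ and $d(v)$ for its degree.

\begin{prop}[Frankl and Katona]\label{prop:FK}
In a bipartite graph with parts $X$ and $Y$, where $|X|>|Y|$, some non-empty set $Z\subseteq X$ has exactly $|Z|-1$ common neighbours.
\end{prop}

\begin{proof}
We use induction on $|X|$. If some $x\in X$ is isolated, as must happen when $|X|=1$, take $Z=\{x\}$. Otherwise, summing over the edges $xy$ with $x\in X$ and $y\in Y$ gives
\[
\sum_{xy}\frac1{d(x)}=|X|>|Y|\ge\sum_{xy}\frac1{d(y)},
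\]
so some edge $xy$ has $d(y)>d(x)$. Apply the induction hypothesis to the graph between $\Gamma(y)\setminus\{x\}$ and $\Gamma(x)\setminus\{y\}$. It gives a non-empty set $Z'\subseteq\Gamma(y)\setminus\{x\}$ with exactly $|Z'|-1$ common neighbours in $\Gamma(x)\setminus\{y\}$. The common neighbours of $Z=Z'\cup\{x\}$ are these vertices and $y$, so there are $|Z|-1$ of them.
\end{proof}

The next lemma is deduced from this as in \cite{FF}.

\begin{lem}\label{lem:avoiding}
A $t$-avoiding $r$-graph on $N$ vertices has at most $\binom Nm$ edges.
\end{lem}

\begin{proof}
Given an edge $e$, let $S\subseteq e$ be a minimal set that lies in no other edge. It is enough to show that $|S|\le m$, since then every edge has an $m$-subset that lies in no other edge.

Suppose that $|S|>m$, which means that $|S|\ge t+1$ and $|e\setminus S|\le t$. By the choice of $S$, for each $x\in S$ there is an edge $e_x$ with $e_x\cap S=S\setminus\{x\}$. Fix $X\subseteq S$ of size $t+1$. Intersecting $e$ with all the edges $e_x$ for $x\in S\setminus X$ leaves a set $X\cup Y$, where $Y\subseteq e\setminus S$ and so $|Y|<|X|$.

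Join $x\in X$ to $y\in Y$ when $y\in e_x$, and let $Z\subseteq X$ be given by Proposition~\ref{prop:FK}. Intersecting further with the edges $e_x$ for $x\in Z$ leaves $t+1-|Z|$ vertices of $X$ and $|Z|-1$ vertices of $Y$. This is an intersection of edges of size exactly $t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $H$ be an $n$-vertex $r$-graph with no $\Sun{r}{t}{k}$. With $p$, $U$ and $H_U$ as in Lemma~\ref{lem:sample}, Lemma~\ref{lem:avoiding} gives
\[
\frac{p^r|H|}{2}\le\E|H_U|\le\E\binom{|U|}{m}=p^m\binom nm .
\]
Hence $|H|\le 2p^{m-r}\binom nm$.
\end{proof}

\section{Lower bounds}

We start from the two classical examples for $k=2$ (see \cite{FF}), a star and a greedy packing.

\begin{lem}\label{lem:two}
If $N\ge r$, then $\ex(N,\Sun{r}{t}{2})\ge 2^{-r}(N/r)^m$.
\end{lem}

\begin{proof}
We need an $r$-graph in which no two edges share exactly $t$ vertices. In both cases below we use that $\frac{N-i}{r-i}\ge\frac Nr$ for $0\le i<r$.

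If $m=r-t-1$, take all $r$-sets containing a fixed set of $t+1$ vertices. There are $\binom{N-t-1}{r-t-1}\ge(N/r)^m$ of them.

Otherwise $m=t$, and we take a maximal $r$-graph $G$ in which any two edges share fewer than $t$ vertices. Every $r$-set contains a $t$-subset of some edge of $G$, so $\binom Nr\le|G|\binom rt\binom{N-t}{r-t}$. This gives $|G|\ge2^{-r}(N/r)^t$.
\end{proof}

A blow-up turns any example for two petals into one for $k$ petals.

\begin{lem}\label{lem:blowup}
Let $G$ be an $r$-graph with no $\Sun{r}{t}{2}$, and let $s=\lceil k/(2r)\rceil$. Form $H$ by replacing each vertex of $G$ with a class of $s$ vertices, and each edge with the $s^r$ sets that take one vertex from each of its classes. Then $H$ has no $\Sun{r}{t}{k}$.
\end{lem}

\begin{proof}
Suppose that edges $e_1,\ldots,e_k$ of $H$ form a sunflower with a kernel $T$ of size $t$. The $r$ classes met by $e_1$ contain $r(s-1)<k/2\le k-1$ vertices outside $e_1$. The other $k-1$ petals are disjoint from each other and from $e_1$, so one of them, say $e_j\setminus T$, misses all these classes. The classes met by both $e_1$ and $e_j$ are then precisely the $t$ classes met by $T$. So the corresponding two edges of $G$ share exactly $t$ vertices, a contradiction.
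\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:upper} gives the upper bound $O(n^mk^{r-m})$. For the lower bound, put $s=\lceil k/(2r)\rceil$ and $N=\lfloor n/s\rfloor$. We have $rs\le n$: for $s=1$ this is an assumption, and for $s\ge2$ it follows from $rs\le2r(s-1)<k\le n$. Thus $N\ge r$ and $N\ge n/(2s)$. Apply Lemma~\ref{lem:blowup} to the $r$-graph from Lemma~\ref{lem:two}, and add $n-sN$ isolated vertices. This shows that
\[
\ex(n,\Sun{r}{t}{k})\ge s^r\cdot2^{-r}\Big(\frac{n}{2rs}\Big)^m\ge(4r)^{-r}\,n^mk^{r-m}. \qedhere
\]
\end{proof}

\section{Concluding remarks}

Brada\v{c}, Buci\'c and Sudakov \cite{BBS} also asked how the answer depends on $k$ when several kernel sizes are forbidden together. For $L\subseteq\{0,\ldots,r-1\}$, let $\ex_L(n,k)$ be the largest number of edges in an $n$-vertex $r$-graph that has no $\Sun{r}{t}{k}$ with $t\in L$. Neither the sampling nor the blow-up used the value of $m$, and together they reduce this question to the case $k=2$.

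\begin{prop}\label{prop:L}
If $k\ge2$ and $n\ge rk$, then $\ex_L(n,k)\approx_r k^r\cdot\ex_L(\lfloor n/k\rfloor,2)$.
\end{prop}

\begin{proof}
Put $N=\lfloor n/k\rfloor\ge r$ and $g(M)=\ex_L(M,2)$. The lower bound follows from Lemma~\ref{lem:blowup}, applied for each $t\in L$, since $k/(2r)\le s\le k$.

For the upper bound, let $H$ attain $\ex_L(n,k)$. Repeat the proof of Lemma~\ref{lem:sample}, letting $T$ range over all sets with $|T|\in L$. An edge has only $2^r$ subsets, so it is still clean with probability at least $p^r/2$, and the clean edges are $t$-avoiding for every $t\in L$. Hence $p^r|H|/2\le\E\,g(|U|)$. We have $g(M)\le g(N)$ for $M\le N$, while for $M\ge N$ averaging over $N$-subsets gives $g(M)\le g(N)\binom Mr/\binom Nr$. Also $\E\binom{|U|}{r}\le(pn)^r\le(N/r)^r\le\binom Nr$. It follows that $\E\,g(|U|)\le2g(N)$, and so $|H|\le4p^{-r}g(N)$.
\end{proof}

Estimating $\ex_L(N,2)$ is the classical problem on families with restricted intersections, for which the order of magnitude is not known for general $L$; see \cite{Kup}. Proposition~\ref{prop:L} shows that, up to a factor depending on $r$, allowing more petals adds no further difficulty.

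Another question from \cite{BBS} is the dependence on $r$. The constants in our upper and lower bounds for Theorem~\ref{thm:main} differ by a factor of $2^{O(r^2)}$, and we have not tried to optimise them.

\end{document}
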